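\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ASW}{\mathcal{ASW}}
\newcommand{\Cov}{\mathcal{ASW}\mathrm{cov}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ui}{\underline{\iota}}
\newcommand{\us}{\underline{s}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Components of the moduli space of cyclic covers]{The components of the moduli space of cyclic covers in positive characteristic: a short proof}
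\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dang and Hippold classified the irreducible components of the moduli space of $\Z/p^n$-covers of the line with given conductors in characteristic $p$, and those of its $p$-rank strata. We give a short proof of their theorem, both for covers and for the underlying curves. The dimension formula telescopes, which shows that the strata without essential parts are components. Multiplying the entries of a Witt vector by powers of $x/(x-t)$ shows that the other strata are not. The proof does not invoke Pop's deformation lemma, vanishing cycles, or a local-global principle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $G=\Z/p^n$. A $G$-cover $Y\to\PP$ of smooth, projective, connected curves has a unique $\Z/p^i$-subcover $Y_i\to\PP$ for each $i\le n$. The conductors of these subcovers at the $r$ branch points form an $r\times n$ matrix $M$, the \emph{branching datum}. Its column sums $\ui=(\iota_1,\dots,\iota_n)$ record the genera of the $Y_i$, and $M$ is called a \emph{partition} of $\ui$. The numbers $\us=(s_1,\dots,s_n)$ of nonzero entries in its columns record the $p$-ranks of the $Y_i$.

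Extending the work of Pries and Zhu \cite{PZ} on the case $n=1$, Dang and Hippold \cite{DH} studied the moduli space $\Cov_{\ui}$ of covers with conductors $\ui$ and its image $\ASW_{\ui}$ in $\mathcal{M}_g$, where $g$ is the genus of $Y$. A second subscript $M$ or $\us$ denotes the locus of covers with that invariant, or the image of this locus. The purpose of this note is to give a simpler proof of their main result.

\begin{theorem}[{\cite[Theorem 1.1 and \S3.4]{DH}}]\label{main}
Let $\X$ stand for either $\Cov$ or $\ASW$.
\begin{enumerate}
\item Taking $M$ to the closure of $\X_{\ui,M}$ is a bijection from the partitions of $\ui$ without essential parts (see \S\ref{secpart}) to the irreducible components of $\X_{\ui}$.
\item In the same way, the partitions $M=(e_{j,i})$ of $\ui$ with invariant $\us$ correspond bijectively to the irreducible components of $\X_{\ui,\us}$. For covers, the component of $M$ has dimension
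\[
d(M):=s_n+\sum_{i=1}^n\sum_{j=1}^r\left(e_{j,i}-1-\left\lfloor\frac{e_{j,i}-1}{p}\right\rfloor\right).
\]
For curves of genus $g\ge2$, it has dimension $d(M)-3$.
\end{enumerate}
\end{theorem}

The formula displayed in the introduction of \cite{DH} is the one for covers; the correction by $3$ for curves is made in \cite[\S3.4]{DH}. That paper assumes $g(Y_1)\ge2$, which we do not need. Our proof also gives the following statement, known for $n=1$ from \cite[Corollary 3.16]{Mau} and \cite[Theorem 1.1]{PZ}.

\begin{corollary}\label{pure}
The space $\Cov_{\ui}$ has pure dimension $\iota_n$, and for $g\ge2$ the space $\ASW_{\ui}$ has pure dimension $\iota_n-3$. In both, the codimension of the stratum of $M$ is the sum of the essential parts of $M$.
\end{corollary}

The proof in \cite{DH} has three ingredients. The strata are fibered over spaces of divisors. A local-global argument, based on Kato's vanishing cycle formula \cite{Kato}, restricts the possible deformations. The necessary deformations then come from the key lemma in Pop's proof of the Oort conjecture \cite[Key Lemma 3.2]{Pop}, which removes all essential parts of a local extension at once. Obus \cite[Proposition 3.1]{Obus} gave a shorter variant of Pop's construction for metacyclic groups. It factors the entries of a Witt vector, moves some of the factors, and concludes by Pop's argument with Kato's criterion.

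Here the classification rests on two observations. First, $d(M)$ telescopes to $\iota_n$ minus the sum of the essential parts. The strata without essential parts therefore have maximal dimension, so they give components. Second, it now suffices to move each remaining stratum into \emph{any} other one. A single multiplication does this, directly on $\PP$, and comparing genera shows that the family is smooth. The same comparison shows that each stratum is irreducible, so the fibration is not needed either.

The idea behind the deformation is not new. Formula \eqref{deform} is a one-step form of Pop's construction. For $n=1$ it appears in \cite[Proposition 4.1]{PZ}, and an example of the same shape with $n=2$ is in \cite[\S4.3]{DH}. The fact that pole bounds divisible by $p$ give strict bounds on the jumps (Lemma \ref{bound}) is used by Obus for the same purpose. For $n=1$, components are recognized by their dimension in \cite{PZ}.

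\subsection{Outline}
Section \ref{seccovers} contains the telescoping identity and the classical facts about conductors that we use. In Section \ref{secmoduli} we write down the generic point of each stratum and compare covers with curves. Section \ref{secdef} gives the deformation and the proof of Theorem \ref{main}.

\section{Partitions and Artin-Schreier-Witt covers}\label{seccovers}

\subsection{Partitions and their essential parts}\label{secpart}

Fix a tuple $\ui$ of positive integers. Consider an $r\times n$ matrix $M=(e_{j,i})$ with entries in $\Z_{\ge0}\setminus\{1\}$, with no zero row, and with column sums $\ui$. Put $u_{j,i}=\max(e_{j,i}-1,0)$ and $u_{j,0}=0$. We call $M$ a \emph{partition} of $\ui$ if
\begin{equation}\label{admissible}
u_{j,i}\ge p\,u_{j,i-1}\ \text{ for all } j,i,\qquad\text{with equality whenever } p\mid u_{j,i}.
\end{equation}
These are the conditions of \cite[\S2.1]{DH}, written in terms of jumps. The order of the rows is disregarded, and their number is denoted by $r(M)$; thus $r(M)=s_n$. There are finitely many partitions of $\ui$, and we assume that there is at least one.

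Following \cite{Pop}, the \emph{essential parts} of $M$ are the integers
\[
q_{j,i}=\left\lfloor\frac{u_{j,i}-p\,u_{j,i-1}}{p}\right\rfloor=\left\lfloor\frac{u_{j,i}}{p}\right\rfloor-u_{j,i-1}\ \ge 0.
\]
Let $q(M)$ be their sum. We say that $M$ has \emph{no essential parts} if $q(M)=0$.

\begin{lemma}\label{telescope}
We have $d(M)=r+\sum_{j,i}\big(u_{j,i}-\lfloor u_{j,i}/p\rfloor\big)=\iota_n-q(M)$.
\end{lemma}

\begin{proof}
An entry $e_{j,i}=0$ contributes $0$ to $d(M)$, which gives the first equality. Since $u_{j,i}-\lfloor u_{j,i}/p\rfloor=u_{j,i}-u_{j,i-1}-q_{j,i}$, the middle expression is $\sum_j(1+u_{j,n})-q(M)=\iota_n-q(M)$.
\end{proof}

\subsection{Witt vectors and conductors}

Throughout, $K$ is an algebraically closed field containing $k$, and a \emph{cover} is a connected $G$-cover of $\PP$ together with its $G$-action. Let $\wp$ be Frobenius minus the identity on Witt vectors. By Artin-Schreier-Witt theory, the equations $\wp(y)=f$ identify the covers over $K$ with the classes in $W_n(K(x))/\wp W_n(K(x))$ whose first entry is not in $\wp K(x)$.

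For $P\in K$ put $z_P=1/(x-P)$, and put $z_\infty=x$. Let $E_P$ be the $K$-span of the $z_P^m$ with $m>0$ and $p\nmid m$. The following normal form is standard.

\begin{lemma}\label{normal}
Every class has a unique representative that is a finite Witt sum $\sum_P f^P$, where all entries of $f^P$ lie in $E_P$. The summands $f^P$ are unique as well.
\end{lemma}

\begin{proof}
For $n=1$, existence follows from partial fractions, the congruence $cz_P^{pm}\equiv c^{1/p}z_P^m$ and the equality $K=\wp K$. Uniqueness holds because every pole of $b^p-b$ has order divisible by $p$. For $n>1$, use induction, the identity $(f_1,\dots,f_n)=(f_1,0,\dots,0)+V(f_2,\dots,f_n)$, and the exact sequence
\[
0\to W_{n-1}(K(x))/\wp\xrightarrow{\ V\ }W_n(K(x))/\wp\to K(x)/\wp\to0.\qedhere
\]
\end{proof}

We call this representative the \emph{reduced form}. Let $u_i$ be the last upper ramification jump of $Y_i\to\PP$ at $P$, with $u_i=0$ if $Y_i$ is unramified over $P$, and $u_0=0$. The $i$-th \emph{conductor} at $P$ is $e_i=u_i+1$ if $u_i>0$, and $e_i=0$ otherwise. These local definitions apply to any faithful $G$-action on a smooth curve.

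A Witt vector that is regular at $P$ has trivial class over the completion $K((1/z_P))$, so only $f^P$ affects the jumps at $P$. The classical formula for them \cite[Theorem 1.1]{Gar}, \cite[Proposition 4.2]{Tho} reads
\begin{equation}\label{jumps}
u_i=\max\big(p\,u_{i-1},\ \deg_{z_P}f^P_i\big),\qquad\text{where }\deg0:=0.
\end{equation}
In particular, $P$ is a branch point if and only if $f^P\ne0$, and every branching datum satisfies \eqref{admissible}. The Riemann-Hurwitz and conductor-discriminant formulas \cite[VI, \S3]{Ser} give
\begin{equation}\label{genus}
2g(Y_i)=\sum_{l\le i}(p^l-p^{l-1})(\iota_l-2).
\end{equation}
Likewise, by the Deuring-Shafarevich formula, $Y_i$ has $p$-rank $\sum_{l\le i}(p^l-p^{l-1})(s_l-1)$.

For vectors that are not reduced, an upper bound on the jumps will suffice.

\begin{lemma}\label{bound}
Let $v_0=0,v_1,\dots,v_n$ be integers with $v_i\ge p\,v_{i-1}$. Suppose that the $i$-th entry of $f\in W_n\big(K((1/z_P))\big)$ has pole order at most $v_i$ for all $i$. Then $u_i\le v_i$ for all $i$. If every $v_i$ is divisible by $p$, then even $e_i\le v_i$ for all $i$.
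\end{lemma}

\begin{proof}
Give the $l$-th entry of a Witt vector the weight $p^l$. The $i$-th entry of a sum or difference is then an isobaric polynomial of weight $p^i$. As $v_l/p^l$ is nondecreasing, the vectors that obey the bounds form a group.

For $i=1,\dots,n$ in turn, write $f_i=h+b^p-b$, where $h\in E_P$ and $b^p$ have pole order at most $v_i$. Subtract $\wp(0,\dots,b,\dots,0)$ from $f$, with $b$ in place $i$. This replaces $f_i$ by $h$, keeps the earlier entries, and stays in the group. At the end $f$ is reduced, and \eqref{jumps} gives $u_i\le v_i$.

Now let every $v_i$ be divisible by $p$, and suppose that $i$ is minimal with $u_i=v_i>0$. By \eqref{admissible}, $p\,u_{i-1}=u_i\ge p\,v_{i-1}$. Hence $u_{i-1}=v_{i-1}>0$, a contradiction. So for each $i$ we have $u_i=0$ or $u_i<v_i$, that is, $e_i\le v_i$.
\end{proof}

\section{The moduli space and its strata}\label{secmoduli}

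\subsection{Families of covers}

The covers of genus $g$ form a Deligne-Mumford stack of finite type over $k$. This is the usual Hilbert scheme construction: the pullback of $\mathcal{O}(1)$ is a polarization, and the automorphism group of a cover is $G$. Theorem \ref{main} concerns only the underlying topological spaces of this stack and of $\mathcal{M}_g$. We use three general facts about Deligne-Mumford stacks of finite type over $k$. Their points are represented by objects over algebraically closed fields. One point is a specialization of another exactly when they are the special and generic fibers of a family over a discrete valuation ring. The dimension of the closure of a point is the least transcendence degree over $k$ of an algebraically closed field over which it is defined.

The next two lemmas are standard in nature, and we include their proofs. For the first, compare \cite[Lemma 5.2.3]{BM}.

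\begin{lemma}\label{collide}
Let $G$ act on a smooth proper curve over a discrete valuation ring, faithfully on both fibers. Let $M$ and $N$ be the branching data of the geometric special and generic fibers. Then $M=N$ or $r(M)<r(N)$. In a family of covers, both fibers have the same $\ui$.
\end{lemma}

\begin{proof}
For a nontrivial $\sigma\in G$, the fixed scheme $\Fix(\sigma)$ is a pullback of the diagonal and contains no fiber. It is therefore a relative effective Cartier divisor. After extending the ring, we may assume that all these divisors are sums of sections. Specialization thus maps the ramified $G$-orbits of the generic fiber onto those of the special fiber, and $r(M)\le r(N)$.

If equality holds, this map is a bijection, and each $\Fix(\sigma)$ has the same degree along corresponding orbits. These degrees determine the row of the orbit. Indeed, let $y$ be a point with stabilizer $I$ and uniformizer $\varpi$. The degree along its orbit is $[G:I]\ord_y(\sigma^*\varpi-\varpi)>0$ for $\sigma\in I$, and $0$ otherwise. This gives $I$ and its ramification filtration. Hence $M=N$.

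Finally, the total degrees of the $\Fix(\sigma)$ are constant. By Riemann-Hurwitz so are the genera of the $Y_i$, and by \eqref{genus} so is $\ui$.
\end{proof}

The second lemma takes the place of Kato's smoothness criterion.

\begin{lemma}\label{smooth}
Let $R=K[[t]]$ and $A=R[x]_{(t)}$. Suppose that the reduction of $\tilde f\in W_n(A)$ modulo $t$ defines a cover $\phi\colon Y\to\PP_K$. Then $\tilde f$ defines a cover $\phi'\colon Y'\to\PP$ over the algebraic closure of $K((t))$. If $g(Y')\le g(Y)$, then $\phi$ is a specialization of $\phi'$.
\end{lemma}

\begin{proof}
The equation $\wp(y)=\tilde f$ defines a finite \'etale $A$-algebra $B$ with $B/tB=K(Y)$. So $B$ is a discrete valuation ring with uniformizer $t$. The same holds after replacing $K((t))$ by any finite extension, and $t$ by its uniformizer. In particular, $Y'$ is connected.

Let $\mathcal{Y}$ be the normalization of $\PP_R$ in the fraction field of $B$. After a finite extension as above, its generic fiber is smooth. Its special fiber $\mathcal{Y}_0$ has a single generic point, with local ring $B/tB=K(Y)$. It has no embedded points, because $\mathcal{Y}$ is normal. Thus $\mathcal{Y}_0$ is an integral curve with normalization $Y$. By flatness its arithmetic genus is $g(Y')\le g(Y)$. This forces $\mathcal{Y}_0=Y$, so $\mathcal{Y}\to\PP_R$ is a smooth family of covers.
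\end{proof}

\subsection{The generic cover with a given branching datum}

Let $M$ be a partition of $\ui$. Take indeterminates $P_j$ for $1\le j\le r$, and $c_{j,i,m}$ for $1\le m\le u_{j,i}$ with $p\nmid m$. By Lemma \ref{telescope} there are $d(M)$ of them. Over the algebraic closure of the field they generate over $k$, let $\xi_M\colon Y_M\to\PP$ be the cover with reduced form
\begin{equation}\label{generic}
\sum_{j=1}^r f^{P_j},\qquad f^{P_j}_i=\sum_m\frac{c_{j,i,m}}{(x-P_j)^m}.
\end{equation}
By \eqref{admissible} and \eqref{jumps}, its branching datum is $M$.

\begin{proposition}\label{strata}
The stratum $\Cov_{\ui,M}$ is locally closed and irreducible, with generic point $\xi_M$ and dimension $d(M)$.
\end{proposition}

\begin{proof}
Let $\phi$ be a cover over $K$ with datum $M$. We claim that it is a specialization of $\xi_M$. The substitution $x\mapsto x/(1+tx)$ exhibits $\phi$ as a specialization of a cover with datum $M$ that is unramified over $\infty$, so we may assume that $\phi$ has this property. By \eqref{jumps}, its reduced form is then \eqref{generic} with the indeterminates replaced by elements of $K$. Since $K((t))$ has infinite transcendence degree over $K$, these elements have lifts to $K[[t]]$ that are algebraically independent over $k$. The lifted Witt vector defines $\xi_M$, which has the same genus as $\phi$. Lemma \ref{smooth} proves the claim.

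By Lemma \ref{collide}, the stratum is obtained from the closure of $\xi_M$ by removing the closures of the $\xi_L$ with $r(L)<r(M)$. So it is locally closed. By uniqueness of the reduced form, an algebraically closed field of definition of $\xi_M$ contains all the $P_j$ and $c_{j,i,m}$. So the dimension is $d(M)$.
\end{proof}

\subsection{From covers to curves}

One curve may carry several $G$-actions, so distinct strata could a priori merge in $\mathcal{M}_g$. The next lemma prevents this. For $n=1$, related uniqueness results are in \cite{VM} and \cite[\S2]{TK}; the latter also uses Sylow's theorem, for one family of curves.

\begin{lemma}\label{sylow}
Suppose that $g\ge2$ and $r(M)\ge2$. Then $G$ is a Sylow $p$-subgroup of $\Aut(Y_M)$. Hence every faithful $G$-action on $Y_M$ has branching datum $M$.
\end{lemma}

\begin{proof}
Suppose not. Then $G$ is normal of index $p$ in a subgroup of the finite group $\Aut(Y_M)$. This subgroup induces an automorphism $\tau$ of $\PP$ of order $p$, which permutes the branch points and multiplies the class of \eqref{generic} by some $\lambda\in(\Z/p^n)^\times$. As $\tau$ has only one fixed point, $\tau(P_j)=P_l$ for some $j\ne l$.

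For each branch point $P$, the vector $\lambda^{-1}\tau^*f^{P}$ is regular away from $\tau^{-1}(P)$, so its reduced form has just one summand, located at that point. By Lemma \ref{normal}, $f^{P_j}$ is the reduced form of $\lambda^{-1}\tau^*f^{P_l}$. Its coefficients are therefore algebraic over the field generated by $k_0=k(P_1,\dots,P_r)$, by $\tau$, and by the coefficients of $f^{P_l}$. Thus the number of indeterminates $c_{j,i,m}$ in row $j$, which is positive, is at most the transcendence degree of $k_0(\tau)$ over $k_0$.

If $r\ge3$, then $\tau$ is defined over $k_0$, a contradiction. If $r=2$, then $\tau$ exchanges $P_1$ and $P_2$. So $p=2$, the two rows of $M$ are equal, and the transcendence degree is at most $1$. Since $\iota_1>0$, every level $i$ contributes an indeterminate $c_{j,i,1}$. This forces $n=1$ and $u_{j,1}=1$. Then $g=1$ by \eqref{genus}, again a contradiction.

The last assertion follows because Sylow subgroups are conjugate, and the branching datum of an action depends only on the conjugacy class of its image.
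\end{proof}

\section{Deformation of covers and the irreducible components}\label{secdef}

\subsection{Splitting an essential jump}

\begin{proposition}\label{split}
If $q(M)>0$, then every cover with datum $M$ is a specialization of a cover with one more branch point.
\end{proposition}

\begin{proof}
Choose the coordinate so that the jumps $u_i$ at $x=0$ satisfy $u_a\ge p\,u_{a-1}+p$ for some $a$. Let $e_i$ be the conductors there, and put
\[
(w_1,\dots,w_n)=(0,\dots,0,p,p^2,\dots,p^{n-a+1}),\qquad w_0=0.
\]
Both $v_i=w_i$ and $v_i=u_i-w_i$ satisfy $v_i\ge p\,v_{i-1}$. In the reduced form of the cover, replace the summand $f^0=(f_1,\dots,f_n)$ by the vector with entries
\begin{equation}\label{deform}
\tilde f_i=f_i\cdot\Big(\frac{x}{x-t}\Big)^{w_i},
\end{equation}
and keep the other summands. Modulo $t$ nothing changes.

The function $\tilde f_i$ has pole order at most $u_i-w_i$ at $0$, at most $w_i$ at $t$, and no other pole. By Lemma \ref{bound}, the $i$-th conductor of the new cover is at most $e_i-w_i$ at $0$, and at most $w_i$ at $t$, since all $w_i$ are divisible by $p$. The other conductors are unchanged. By \eqref{genus} the genus has not increased, so the new cover specializes to the given one by Lemma \ref{smooth}.

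The two covers then have the same $\ui$, so all these bounds are attained. Thus the row $(e_i)$ has split into the two nonzero rows $(e_i-w_i)$ and $(w_i)$.
\end{proof}

\begin{example}
Take $p=5$ and $M=[9\ \ 53]$, as in \cite[\S4.3]{DH}. The essential parts are $1$ and $2$, and $d(M)=1+7+42=53-3$. One step with $a=1$ gives the rows $[4\ \ 28]$ and $[5\ \ 25]$. Two more steps with $a=2$ split $[4\ \ 28]$ into $[4\ \ 18]$, $[0\ \ 5]$ and $[0\ \ 5]$, which recovers Pop's partition.
\end{example}

\subsection{The irreducible components}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{pure}]
For covers, put $\eta_M=\xi_M$ and $\epsilon=0$. For curves, assume first that $g\ge2$, let $\eta_M\in\mathcal{M}_g$ be the point of $Y_M$, and put $\epsilon=3$. In both cases we claim the following.
\begin{enumerate}
\item[(a)] The set $\X_{\ui,M}$ is constructible and irreducible, with generic point $\eta_M$. Its dimension is $d(M)-\epsilon=\iota_n-\epsilon-q(M)$.
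\item[(b)] If $M\ne N$ and $\eta_M$ lies in the closure of $\eta_N$, then $r(M)<r(N)$.
\item[(c)] If $q(M)>0$, then $\eta_M$ lies in the closure of $\eta_N$ for some $N\ne M$.
\end{enumerate}
For covers, (a) is Proposition \ref{strata} with Lemma \ref{telescope}, (b) is Lemma \ref{collide}, and (c) follows from Propositions \ref{split} and \ref{strata}.

For curves, we use that the automorphism scheme of a smooth proper curve of genus at least $2$ is finite and unramified over the base \cite[Theorem 1.11]{DM}. Every nonempty geometric fiber of $\Cov_{\ui,M}\to\mathcal{M}_g$ is thus a finite union of $\PGL_2$-orbits with finite stabilizers, and has dimension $3$. So (a) and (c) pass to the images. Claim (b) is clear if $r(M)=1$, as $\ui$ has at most one partition with a single row. If $r(M)\ge2$, realize the specialization by a smooth curve over a discrete valuation ring. After extending the ring, the $G$-action on the generic fiber $Y_N$ extends to the family and is faithful on the special fiber $Y_M$. There it has datum $M$ by Lemma \ref{sylow}. Now Lemma \ref{collide} gives (b).

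By (b), the points $\eta_M$ are distinct. The components of $\X_{\ui}$ are therefore the closures of those $\eta_M$ that lie in the closure of no other $\eta_N$. By (c), this fails when $q(M)>0$. By (a), it holds when $q(M)=0$, because the closure of $\eta_M$ then has the largest possible dimension $\iota_n-\epsilon$. This proves (1) and the corollary. All partitions with invariant $\us$ have $s_n$ rows, so by (b) none of their points $\eta_M$ specializes to another. Together with (a), this proves (2).

It remains to prove the two bijections for curves with $g\le1$. By \eqref{genus}, either $\ui=(2)$, or $p=3$ and $\ui=(3)$, or $p=2$ and $\ui$ is $(4)$ or $(2,3)$. In each case exactly one partition has no essential parts, and each $\us$ belongs to at most one partition. The spaces of covers in question are thus irreducible when nonempty, and so are their images.
\end{proof}

\begin{remark}
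The refinement order on partitions does not by itself show that a stratum without essential parts gives a component. For $p=5$ and $n=1$, the partition $[4]$ is refined by $[2\ \ 2]^{\top}$, and neither has essential parts. It is the equality of dimensions in Lemma \ref{telescope} that keeps the first stratum from lying in the closure of the second.
\end{remark}

\end{document}
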